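# Higher Castelnuovo lemmas for points in uniform position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset\mathbb P^n$ consist of at least $2n+2m+1$ points in uniform position imposing $2n+m$ conditions on quadrics, where $m\le n-2$. Such a set is conjectured to lie on a curve of degree at most $n+m-1$. We prove this for all $m$ and $n$, with the conjectured number of points and in any characteristic, provided the Castelnuovo scrolls of $\Gamma$ do not degenerate. A second maximal rank condition, involving the Gale transform, forces the quadrics through $\Gamma$ to have a curve in common. We do not prove the conjecture without a rank hypothesis.

## §1. *Definitions and Statements*

We work over an algebraically closed field $K$. Let $V$ be the space of linear forms on $\mathbb P^n$ and let $\Gamma\subset\mathbb P^n$ be a set of $d$ points. Fix vectors representing the points, so that forms become functions on $\Gamma$.

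**Definition 1.1.** Let $I\subset S^2V$ be the space of quadrics vanishing on $\Gamma$, and let $h$ be its codimension. $\Gamma$ is in *uniform position* if any $n+1$ of its points span $\mathbb P^n$ and any $h$ of its points impose independent conditions on quadrics. Let $B$ denote the scheme cut out by $I$.

**Conjecture 1.2** (Eisenbud–Harris; see [EGH], and [P, §2.2]). *Let $\Gamma$ be in uniform position, with*
$$h=2n+m,\qquad 1\le m\le n-2,\qquad d\ge 2n+2m+1.$$
*Then $\Gamma$ lies on a curve of degree at most $n+m-1$. Moreover $B$ is not finite.*

Curves are allowed to be reducible. The case $m=1$ is Castelnuovo's lemma. Unless we say otherwise, $\Gamma$ satisfies the hypotheses of (1.2).

**Definitions 1.3.** For $T\subset\Gamma$, let $V_T\subset V$ be the forms vanishing on $T$. Let $I_T=I\cap V_TV$, the quadrics containing both $\Gamma$ and the linear span of $T$. A *frame* is a subset $\Lambda\subset\Gamma$ of $n-1$ points, so $V_\Lambda=\langle f,g\rangle$ is a pencil. One always has $\dim I_\Lambda\ge n-m$ (see §2).

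A frame is *regular* if $\dim I_\Lambda=n-m$ and, at each point of $\Lambda$, some member of $I_\Lambda$ is smooth.

A frame is *normal* if the following holds. Whenever $A,A'$ are quadrics vanishing at the points of $\Lambda$ and $gA'-fA$ vanishes on $\Gamma$, there is a $v\in V$ with $A=gv$ and $A'=fv$ on $\Gamma$.

Both conditions say that a multiplication map has the largest possible rank; regularity also includes the smoothness requirement. See (2.2) and (4.2).

**Theorem 1.4.** *If every frame is regular, then $B$ is one-dimensional and $\Gamma$ lies on a curve of degree at most $n+m-1$.*

**Theorem 1.5.** *If every frame is normal, then all but at most $3(m-1)$ points of $\Gamma$ lie on components of $B$ of positive dimension.*

Fano and Eisenbud–Harris showed that $\Gamma$ always lies on a rational normal scroll of dimension $m$. Theorem (1.4) sharpens this to the following alternative, which needs no rank hypothesis.

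**Corollary 1.6.** *Either $\Gamma$ lies on a curve of degree at most $n+m-1$, or $\Gamma$, or its projection from one of its points, lies on a rational normal scroll of dimension at most $m-1$.*

The hypotheses hold for the standard examples, and in (1.4) they do not allow the bound on $d$ to be lowered.

**Proposition 1.7.** *(a) Let $X\subset\mathbb P^n$ be a smooth linearly normal curve of genus $m-1$ and degree $n+m-1$, with $m\le n-2$. Then $d\ge 2n+2m+1$ general points of $X$ satisfy the hypotheses of (1.2), and all their frames are regular and normal.*

*(b) For $n\ge3$, a general self-associated set of $2n+2$ points is in uniform position with $m=1$, and all its frames are regular. It lies on no curve of degree at most $n$.*

The sets in (b) are those studied by Landsberg [L]. He showed that a rank condition on their Cremona images takes the place of the missing point in Castelnuovo's lemma.

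**Relation to earlier work 1.8.** The case $m=2$ of (1.2) is due to Fano and Eisenbud–Harris [EH]; see [CTZ] and [LY] for recent refinements. For larger $m$ there is work of Reid [R], including the case $m=3$ with more points. Petrakiev [P] proved the cases $m=3,4$ in characteristic zero for points in *symmetric* position, meaning that a Galois group acts on $\Gamma$ as the full symmetric group. He notes that this hypothesis is essential to his method. Under it, the smoothness requirement in (1.3) is automatic.

Lemma (2.3) below is the scroll construction of [EH]. The numbers $\rho(p;rs)$ in §2 are modelled on the coefficients in Petri's analysis of the canonical ideal [ACGH, III.3]. The new steps are a count of cubic relations, and exchange arguments that take the place of monodromy.

Conjecture (1.2) is distinct from the Eisenbud–Green–Harris conjecture on Hilbert functions of ideals containing a regular sequence, for which see [O].

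**What is not proved 1.9.** Frames need not be regular. For example, regularity fails for points on a curve as in (1.7a) if the span of a frame meets the curve again. So (1.2) remains open in general. By (1.4) and (1.5), a set for which $B$ is finite must have both an irregular frame and a non-normal frame.

The next corollary illustrates why it matters to avoid monodromy. Without the regularity hypothesis, its conclusion is the $3k-4$ conjecture modulo a prime in the range $|A+A|\le 3|A|-5$.

**Corollary 1.10.** *Let $\ell$ be prime and let $A\subset\mathbb Z/\ell$ satisfy $|A|=n+1$ and $|A+A|=2n+m$, where $1\le m\le n-2$ and $\ell\ge 2n+2m+1$. Let*
$$\Gamma=\{[\zeta^a]_{a\in A}\mid \zeta^\ell=1\}\subset\mathbb P^n_{\mathbb C}.$$
*If every frame of $\Gamma$ is regular, then $A$ lies in an arithmetic progression with $n+m$ terms.*

## §2. *Proof of 1.4*

Since $d-h\ge m+1$, uniform position gives:

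$$\text{a quadric vanishing at all but at most } m+1 \text{ points of }\Gamma\text{ lies in } I.\tag{2.1}$$

Let $\Lambda$ be a frame. Choose $x_p\in V$ for $p\in\Lambda$, with $x_p(p)=1$ and $x_p=0$ on $\Lambda\setminus p$. Together with $f,g$ these form a basis of $V$.

The space $V_\Lambda V$ has dimension $2n+1$. Modulo $I$, the quadrics vanishing at the points of $\Lambda$ form a space of dimension $n+m+1$. Hence $\dim I_\Lambda\ge n-m$. Equality holds exactly when, for all distinct $r,s\in\Lambda$, there is a quadric
$$q_{rs}\in I,\qquad q_{rs}\equiv x_rx_s \pmod{V_\Lambda V}.\tag{2.2}$$

Let
$$M=\{(u,u')\in V\oplus V\mid gu'-fu\in I\},$$
so that $M/K(g,f)\cong I_\Lambda$.

**Lemma 2.3** (Fano, Eisenbud–Harris). *For any frame:*

*(a) an element of $M$ vanishing on $\Lambda$ is a multiple of $(g,f)$;*

*(b) if $(u,u'),(v,v')\in M$, then $uv'-vu'\in I$;*

*(c) evaluation $M\to K^2$ at a point of $\Lambda$ has rank at most one.*

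*Proof.* The statements do not depend on the basis of $V_\Lambda$, so take $g$ to vanish at a further point $o\in\Gamma$.

Suppose only that $u$ vanishes on $\Lambda$. After subtracting a multiple of $(g,f)$, we have $u=cf$. Evaluating $gu'-cf^2$ at $o$ gives $c=0$. Then $u'$ vanishes at $d-n\ge n+1$ points, so $u'=0$. This proves (a), and shows that $(u,u')\mapsto u|_\Lambda$ embeds $M/K(g,f)$ in $K^\Lambda$.

The image has codimension at most $m-1$. Choose a basis $(u_i,u_i')$ in reduced echelon form. For each pair $i,j$, both $u_i$ and $u_j$ vanish at all but at most $m+1$ points of $\Lambda$. The minor $u_iu_j'-u_ju_i'$ also vanishes on $\Gamma\setminus\Lambda$, where both columns are proportional to $(g,f)\ne0$. Now (2.1) gives (b), and (c) follows from (b). $\square$

The differential of $gu'-fu$ at $p\in\Lambda$ is $u'(p)g-u(p)f$. By (c), these differentials span at most a line in $V_\Lambda$. From now on, take $g\in V_\Lambda$ general. Then $g$ has no zeros on $\Gamma\setminus\Lambda$, and $u(p)\ne0$ whenever $(u,u')\in M$ is nonzero at $p\in\Lambda$.

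For $p\in\Gamma$, let $\mathcal I_p$ be the ideal generated by $I$ in the local ring $(\mathcal O_p,\mathfrak m_p)$ of $\mathbb P^n$. Put
$$N_p=\mathcal I_p/\mathfrak m_p\mathcal I_p.$$
A form $F$ whose germ lies in $\mathcal I_p$ has a class $[F]_p\in N_p$, and $[vq]_p=v(p)[q]_p$ for $v\in V$ and $q\in I$. The map $I\to N_p$ is onto. By Krull's theorem, if $p$ is an isolated point of $B$, then $\dim N_p\ge n$.

For the rest of this section, assume that every frame is regular. For $p\in\Lambda$, choose
$$e_p=gu_p'-fu_p\in I_\Lambda$$
smooth at $p$. Modulo $V_\Lambda$, the differential of $q_{pr}$ at $p$ is $x_r$. Thus the $n-1$ quadrics
$$e_p,\qquad q_{pr}\quad(r\in\Lambda\setminus p)\tag{2.4}$$
define a smooth curve germ at $p$, whose tangent line is not in the span of $\Lambda$.

Let $\Delta\subset\Gamma$ be the set of points that are isolated in $B$. The main step is to show
$$|\Delta|\le 2n-2.\tag{2.5}$$
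Suppose this fails. Until (2.5) is proved, all frames are taken inside $\Delta$.

The local ring of the germ (2.4) is a discrete valuation ring, so $\dim N_p=n$ for $p\in\Lambda$. Let $\lambda_p$ be a nonzero functional on $N_p$ that kills the quadrics (2.4). Write $\lambda_p(F)$ for $\lambda_p([F]_p)$.

We claim that $\lambda_p(I_\Lambda)=0$. After subtracting a multiple of $e_p$, a member of $I_\Lambda$ is $gv'-fv$ with $v(p)=v'(p)=0$. The identity
$$u_p(gv'-fv)=v\,e_p+g(u_pv'-vu_p')$$
and (2.3b) show that its class in $N_p$ is zero. Consequently the numbers
$$\rho(p;rs)=\lambda_p(q_{rs})$$
do not depend on the choices in (2.2). They vanish when $p\in\{r,s\}$.

**Definition 2.6.** A nonempty set $T\subset\Delta$ with $|T|\le n-1$ is *closed* if, for each $p\in T$, the image of $I_T$ in $N_p$ has dimension at most $n-|T|$.

This definition does not refer to a frame. A single point $p$ is not closed, since $I_{\{p\}}=I$.

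**Lemma 2.7.** *A nonempty subset $T$ of a frame $\Lambda$ is closed if and only if $\rho(p;rs)=0$ whenever $p\in T$ and $\{r,s\}\not\subset T$. In particular, if two closed sets lie in a common frame, their intersection is closed or empty.*

*Proof.* The space $I_T$ is spanned by $I_\Lambda$ and the $q_{rs}$ with $\{r,s\}\not\subset T$. Its image in $N_p$ contains the $n-|T|$ independent classes of $e_p$ and of the $q_{pr}$ with $r\notin T$. These all lie in $\ker\lambda_p$. So the image is larger if one of the indicated $\rho(p;rs)$ is nonzero.

Conversely, suppose $p\notin\{r,s\}$ and $\rho(p;rs)=0$. Then $[q_{rs}]_p$ is a combination of the classes (2.4). The differential of $q_{rs}$ at $p$ lies in $V_\Lambda$, so only $e_p$ occurs in this combination. $\square$

**Lemma 2.8.** *Any $n-2$ points of $\Delta$ contain a closed set.*

*Proof.* Add a point $z\in\Delta$ to obtain a frame $\Lambda$. Choose $\Gamma_0$ with $\Lambda\subset\Gamma_0\subset\Gamma$ and $|\Gamma_0|=2n+2m+1$. Put $D=S^2V/I$.

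Since $|\Gamma_0\setminus\Lambda|=n+2m+2\le h$, the map
$$D\oplus D\to K^{\Gamma_0\setminus\Lambda},\qquad (A,A')\mapsto gA'-fA,$$
is onto. Its kernel therefore has dimension $2h-(n+2m+2)=3n-2$.

Let $R$ be the subspace of this kernel consisting of the pairs with $gA'-fA\in VI$. Define
$$\theta:R\to K^\Lambda,\qquad \theta(A,A')_p=\lambda_p(gA'-fA).$$
This is well defined because $f$ and $g$ vanish on $\Lambda$.

The kernel of $\theta$ contains the pairs
$$(gv,fv)\quad(v\in V),\qquad (x_pu_p,\;x_pu_p')\quad(p\in\Lambda).\tag{2.9}$$
Evaluating on $\Lambda$ shows that these span a space of dimension $(n+1)+(n-1)=2n$. Hence $\operatorname{rank}\theta\le n-2$.

*Case 1: $\operatorname{rank}\theta\le n-3$.* There is a nonzero $\omega\in K^\Lambda$, orthogonal to the image of $\theta$, with $\omega_z=0$. For distinct $p,r,s\in\Lambda$, the cubic $x_pq_{rs}-x_rq_{ps}$ lies in both $VI$ and $V_\Lambda S^2V$. It therefore comes from $R$, and so
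$$\omega_p\,\rho(p;rs)=\omega_r\,\rho(r;ps).$$
By (2.7), the support of $\omega$ is closed. It does not contain $z$.

*Case 2: $\operatorname{rank}\theta=n-2$.* Now the pairs (2.9) span $\ker\theta$. Since $n-m\ge2$, we may use (2.3c) to choose $(u,u')\in M\setminus K(g,f)$ vanishing at $n-m-1$ points of $\Lambda$, one of which is $z$. Let $T\subset\Lambda$ be the set where $(u,u')$ is nonzero. Then $1\le|T|\le m$ and $z\notin T$. We show that $T$ is closed.

Put $e=gu'-fu$. For $r\in\Lambda\setminus T$, the pair $(x_ru,x_ru')$ lies in $\ker\theta$ and vanishes on $\Lambda$. It is therefore of the first type in (2.9):
$$x_ru\equiv gv_r,\qquad x_ru'\equiv fv_r\pmod I\tag{2.10}$$
for some $v_r\in V$. For distinct $r,s\in\Lambda\setminus T$, the quadric $x_sv_r-x_rv_s$ vanishes on $\Gamma\setminus\{r,s\}$. By (2.1) it lies in $I$, so
$$v_r(s)=0.\tag{2.11}$$

Now let $r\notin T$ and $s\ne r$, and write $q_{rs}=x_rx_s+fa+gb$. Then
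$$u\,q_{rs}=x_s(x_ru-gv_r)-a\,e+gF,\qquad F=x_sv_r+au'+bu.\tag{2.12}$$
By this identity, $F$ vanishes on $\Gamma\setminus\Lambda$. By (2.11), it vanishes on $\Lambda\setminus T$. Hence $F\in I$ by (2.1).

Apply $\lambda_p$ to (2.12), where $p\in T$ and $p\ne s$. This gives $u(p)\rho(p;rs)=0$. Since $u(p)\ne0$, (2.7) shows that $T$ is closed. $\square$

*Proof of (2.5).* Let $T\subset\Delta$ be maximal among the sets containing no closed set. By (2.8), $|T|\le n-3$. For each $z\in\Delta\setminus T$, choose a closed set $C_z\subset T\cup z$. Since single points are not closed, $C_z$ meets $T$.

For $z\ne z'$, the set $T\cup\{z,z'\}$ lies in a frame. By (2.7), $C_z\cap C_{z'}$ is closed or empty. It is contained in $T$, so it is empty. Therefore $|\Delta\setminus T|\le|T|$, and $|\Delta|\le 2n-6$. This contradicts our supposition. $\square$

*End of the proof of (1.4).* Put $b=|\Delta|$ and $b'=\min(b,n-1)$. Choose a frame $\Lambda\subset\Gamma$ containing $b'$ points of $\Delta$.

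By (2.2), $B$ meets the span of $\Lambda$ only at the points of $\Lambda$. By (2.4), $B$ has dimension at most one at these points. The span has codimension two, so $\dim B\le1$.

Let $X$ be the reduced union of the curves in $B$. It contains $\Gamma\setminus\Delta$, which is nonempty by (2.5). The general hyperplane $g=0$ of the pencil contains no component of $X$, and by (2.4) it meets $X$ transversely at each point of $X\cap\Lambda$. Let $Z$ be the rest of the intersection scheme. Then $f$ is invertible on $Z$.

Let $E\subset\mathcal O(Z)$ be the space of functions $v/f$ with $v\in V$. For $(u,u')\in M$, we have $fu=gu'=0$ on $Z$, so $u=0$ on $Z$. These forms $u$ span a space of dimension $n-m+1$. Hence $\dim E\le m$.

By (2.2), $x_rx_s/f^2\in E$ for $r\ne s$. The relation $x_pu_p=0$ on $Z$, together with $u_p(p)\ne0$, then gives $x_p^2/f^2\in E$. Thus $E$ is a subalgebra containing the affine coordinates, and so $E=\mathcal O(Z)$. It follows that
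$$\deg X\le m+(n-1-b').\tag{2.13}$$
Finally, $\Delta$ lies on $\lceil b/2\rceil$ lines, and $\lceil b/2\rceil\le b'$ by (2.5). The union of $X$ with these lines is the required curve. $\square$

*Proof of (1.6).* Write a basis of $M$ as the columns of a matrix with two rows. Suppose $(u,u')\in M$ and $\alpha u+\beta u'=0$ with $(\alpha,\beta)\ne0$. Then $(u,u')$ vanishes at each point of $\Gamma$ where $\alpha g+\beta f\ne0$, so it is zero. The matrix is therefore 1-generic, and its minors define a rational normal scroll of dimension $n-\dim I_\Lambda$. By (2.3b), this scroll contains $\Gamma$.

If $\Lambda$ is not regular, then either this dimension is less than $m$, or all entries of the matrix vanish at some $p\in\Lambda$. In the second case, project from $p$. If every frame is regular, apply (1.4). $\square$

*Proof of (1.10).* By Chebotarev's theorem, every minor of the Fourier matrix of prime order is nonzero. So $\Gamma$ is in uniform position, with $h=|A+A|$.

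The space $I$ is spanned by binomials. Hence $B$ meets the torus of $\mathbb P^n$ in a subgroup containing $\Gamma\cong\mathbb Z/\ell$. By (2.5) and (2.13), this subgroup is a curve of degree at most $n+m-1<\ell$. It has fewer than $\ell$ components, so $\Gamma$ lies in the identity component.

Parametrize that component injectively by $t\mapsto[t^{k_a}]$, with integers $0\le k_a\le n+m-1$. A generator of $\Gamma$ corresponds to a primitive $\ell$-th root of unity. Thus $a\equiv a_0+\delta k_a\pmod\ell$ for suitable $a_0$ and $\delta$. $\square$

## §3. *Multipliers and the proof of (1.5)*

In this section every frame is normal, but need not be regular. We construct on $\Gamma$ the rational functions and meromorphic sections that the expected curve would carry.

**Definition 3.1.** Let $T\subset\Gamma$ with $|T|\le n-1$. A *multiplier with poles in $T$* is a function $\mu$ on $\Gamma\setminus T$ such that, for each $y\in V_T$, the function $\mu y$ is the restriction of a linear form $\mu[y]$. Let $L(T)$ be the space of these.

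For a frame $\Lambda\supset T$, the map $\mu\mapsto(\mu[g],\mu[f])$ identifies $L(T)$ with the elements of $M$ that vanish on $\Lambda\setminus T$. Indeed, given such an element $(u,u')$, normality gives (2.10), and (2.11) follows as before. The multiplier is then $u/g$ off $\Lambda$, and its value at $r\in\Lambda\setminus T$ must be $v_r(r)$.

Call $T$ *free* if $L(T)$ consists of the constants. By (2.3), the free subsets of a frame are the independent sets of a linear matroid of rank at most $m-1$. A circuit is the exact support in $\Lambda$ of an element of $M$.

The free sets also form a matroid on all of $\Gamma$. It suffices to check the exchange axiom for free sets $T,T'$ with $|T\setminus T'|=1$ and $|T'\setminus T|=2$ [S, Theorem 39.1], and the union of two such sets lies in a frame.

Delete cocircuits of size at most three for as long as possible. Each deletion lowers the rank. We are left with a set $G\subset\Gamma$ such that
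$$|\Gamma\setminus G|\le3(m-1),$$
and the matroid on $G$ has no cocircuit of size at most three. In particular $|G|\ge n$. Fix $p\in G$. We will show that $\dim N_p\le n-1$, which proves (1.5) by Krull's theorem.

**Definition 3.2.** Let $s\in T$ and $|T|\le n-1$. A *fraction on $(T,s)$* is a function $\xi$ on $\Gamma\setminus T$ such that, for each $y\in V_T$, there is a quadric $\eta(y)$ equal to $y\xi$ on $\Gamma\setminus T$ and vanishing on $T\setminus s$. By (2.1), $\eta(y)$ is unique modulo $I$, and we choose $\eta$ to be linear.

If $p\notin T$, the fraction is *tame* if
$$C(y,y'):=y\,\eta(y')-y'\,\eta(y)\in\mathcal I_p\qquad\text{for all }y,y'\in V_T.$$

A fraction on $(T,s)$ restricts to one on $(T',s)$ when $T'\supset T$. Its *residue* in a frame $\Lambda\supset T$ is the vector $(\eta(g)(s),\eta(f)(s))$.

**Lemma 3.3.** *(a) A fraction with zero residue in some frame is the restriction of a linear form $v$, and $\eta(y)\equiv vy \pmod I$.*

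*(b) Suppose fractions $\xi$ on $(T,s)$ and $\xi'$ on $(T',s)$ have nonzero proportional residues in a frame containing $T\cup T'$. After rescaling $\xi'$ and adding a linear form, both are restrictions of one fraction on $(T\cap T',s)$. If both are tame, so is that fraction.*

*Proof.* (a) Normality gives $v\in V$ with $\eta(g)\equiv gv$ and $\eta(f)\equiv fv$. For $r\in\Lambda\setminus T$, the quadric $\eta(x_r)-x_rv$ vanishes on $\Gamma\setminus\{r,s\}$. It therefore lies in $I$.

(b) By (a), we may arrange that $\xi$ and $\xi'$ agree on $(T\cup T',s)$. They then glue, because $V_{T\cap T'}=V_T+V_{T'}$. For tameness, choose $y\in V_{T\cup T'}$ with $y(p)\ne0$. The condition says that $\eta(y')=y'\eta(y)/y$ in $\mathcal O_p/\mathcal I_p$ for all $y'$, and this is linear in $y'$. $\square$

Call fractions as in (b) *equivalent*. By (a), this does not depend on the frame containing $T\cup T'$.

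Suppose $T$ contains a circuit through $s$, with nonconstant multiplier $\mu$. Choose $x\in V_{T\setminus s}$ with $x(s)\ne0$. Then $\mu x$ is a fraction on $(T,s)$, with $\eta(y)=x\,\mu[y]$. Call such a fraction *standard*. If $p\notin T$, it is tame, because $y\mu[y']-y'\mu[y]\in I$. Its residue is nonzero. By (2.3c), any two standard fractions at $s$ whose sets lie in a common frame are equivalent.

**Lemma 3.4.** *For each $s\in G\setminus p$, there is a tame fraction $\xi_s$ on $(\{s\},s)$ that is equivalent to the standard fraction of every circuit in $G$ through $s$.*

*Proof.* For each basis $T$ of $G\setminus s$, the set $T\cup s$ contains a circuit through $s$, and so carries a standard fraction. If two bases $T,T'$ differ by one exchange, then
$$|T\cup T'\cup s|\le m+1\le n-1,$$
so their standard fractions are equivalent.

The set $G\setminus\{s,p\}$ has the same rank as $G$ and has no coloops. We can therefore walk by single exchanges through bases of $G\setminus\{s,p\}$ whose intersection is empty. At each step, glue the fraction obtained so far to the next standard fraction, using (3.3b). The result is a tame fraction $\xi_s$ on $(\{s\},s)$.

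Equivalence with $\xi_s$ passes from a basis to any adjacent basis, as one sees by comparing residues in a common frame. It therefore holds for all bases of $G\setminus s$. Finally, each circuit through $s$ lies in $T\cup s$ for such a basis $T$. $\square$

*Proof of (1.5).* Choose a circuit $\Sigma\subset G$ through $p$ and a frame $\Lambda\supset\Sigma$. Then $|\Sigma|\le m$. Let $\mu$ be a nonconstant multiplier with poles in $\Sigma$, and put
$$u=\mu[g],\qquad u'=\mu[f],\qquad e=gu'-fu.$$
Note that $u(p)\ne0$.

We claim that, for distinct $r,s\in\Lambda\setminus p$, there is a quadric $F_{rs}$ vanishing on $\Lambda\setminus\Sigma$ such that
$$u\,x_rx_s-gF_{rs}\ \text{ vanishes on }\Gamma\text{ and lies in }\mathfrak m_p\mathcal I_p.\tag{3.5}$$

If one of the two points, say $r$, is not in $\Sigma$, take $F_{rs}=x_s\mu[x_r]$. The cubic in (3.5) is then $x_s$ times an element of $I$, and $x_s(p)=0$.

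Now suppose $r,s\in\Sigma$. By (3.4), we can rescale $\xi_r$ and add a linear form so that its map $\eta$ satisfies $\eta(g)\equiv x_ru \pmod I$. Take $F_{rs}=\eta(x_s)$. Modulo $x_sI$, the cubic in (3.5) is $C(x_s,g)$, which vanishes on $\Gamma$. Choose $y\in V_{\{r\}}$ with $y(p)\ne0$. The identity
$$y\,C(x_s,g)+x_s\,C(g,y)+g\,C(y,x_s)=0$$
and tameness give $C(x_s,g)\in\mathfrak m_p\mathcal I_p$. This proves the claim.

Consider the quadrics in $I$ of the form
$$q=\sum_{\{r,s\}\subset\Lambda\setminus p}c_{rs}x_rx_s+fa+gb.$$
They form a subspace of codimension at most $n-2$, since only the coefficients of the $x_px_r$ are required to vanish. For such a $q$, put
$$F=\sum c_{rs}F_{rs}+au'+bu.$$
By (3.5), the cubic $uq+ae-gF$ vanishes on $\Gamma$ and lies in $\mathfrak m_p\mathcal I_p$. So $F$ vanishes on $\Gamma\setminus\Lambda$. It also vanishes on $\Lambda\setminus\Sigma$, and hence $F\in I$ by (2.1). Therefore
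$$u(p)[q]_p=-a(p)[e]_p.$$
All these quadrics thus map into one line of $N_p$, and $\dim N_p\le n-1$. $\square$

## §4. *Some remarks on the Gale transform*

**Definition 4.1.** Let $W\subset K^\Gamma$ be the space of weights $w$ such that $\sum_p w_pA(p)=0$ for every quadric $A$. Put $c=\dim W=d-h$.

The space $V^\perp\subset K^\Gamma$ is the space of linear forms on the Gale transform of $\Gamma$, and $w\in W$ if and only if $wV\subset V^\perp$. When $d=2n+2$, a nowhere vanishing element of $W$ is a self-association of $\Gamma$. In the range of (1.2) there are at least $m+1$ independent such weights.

**Proposition 4.2.** *For every frame, $\dim(fW+gW)\le c+m$. Equality holds if and only if the frame is normal.*

*Proof.* Let $\xi$ be a function on $\Gamma\setminus\Lambda$. It is orthogonal to $fW+gW$ exactly when $f\xi$ and $g\xi$, extended by zero, are restrictions of quadrics. Linear forms have this property, and normality says that no other functions do. Finally,
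$$|\Gamma\setminus\Lambda|-(n+1)=c+m.\qquad\square$$

*Proof of (1.7).* (a) Let $H$ be the hyperplane class of $X$. Since $\deg H\ge2m+1$, the curve is projectively normal. Since $d>2\deg H$, every quadric through $\Gamma$ contains $X$. Hence $h=2n+m$, and general points are in uniform position.

The line bundle $H-\Lambda$ is general of degree $m$, so it is a pencil without base points. The base point free pencil trick identifies $M$ with $H^0(\mathcal O_X(\Lambda))$. This space has dimension $n-m+1$ and no base points, so $\Lambda$ is regular.

Residues identify $W$ with $H^0(K_X+\Gamma-2H)$, and they are injective on $H^0(K_X+\Gamma-H)$. The same trick identifies the kernel of $V_\Lambda\otimes W\to K^\Gamma$ with $H^0(K_X+\Gamma+\Lambda-3H)$. This line bundle is general of degree $c-2\ge m-1$, so it has $c-m$ independent sections. By (4.2), $\Lambda$ is normal.

(b) Self-associated sets are parametrized by orthogonal matrices [L, §4], and they include the sets of $2n+2$ points on a rational normal curve. A general one is therefore in linearly general position. Any $2n+1$ such points impose independent conditions on quadrics, so the set is in uniform position with $h=2n+1$.

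The proof of (2.3a) still applies, and embeds $I_\Lambda$ in $K^\Lambda$. Since $\dim I_\Lambda\ge n-1$, this embedding is onto, and so $\Lambda$ is regular.

An irreducible curve of degree $e<n$ contains at most $e+1\le2e$ of the points. A curve of degree at most $n$ through all of them would therefore be a rational normal curve. By [L, (1.3) and (1.8)], the corresponding orthogonal matrices form a family of dimension $2n-1$. For $n\ge3$, this is less than $\binom{n+1}2$. $\square$
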